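\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\n}{\mathbb{N}_{0}}
\newcommand{\abs}[1]{\left|#1\right|}

\title{The distance problem via products and scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gross proved that two families of distributions occur as the distance
between independent random points of a complete separable metric space:
discrete distributions with $0$ in their support, and distributions on
$[0,1]$ whose density is bounded away from zero and infinity. We give a short
proof of each result. In the discrete case the space is given by one explicit
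formula, and is ultrametric.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $\mu$ be a Borel probability measure on a complete separable metric space
$(S,d)$, and draw $X$ and $Y$ independently from $\mu$. The triple $(S,d,\mu)$
is said to \emph{achieve} the distribution of $d(X,Y)$, and a distribution
$\theta$ on $[0,\infty)$ is called \emph{feasible} if some triple achieves it.
The \emph{distance problem} of Aldous, Blanc and Curien \cite{ABC} is to
describe the feasible distributions.

\subsection{Examples}

The following examples lead up to our main construction. We write
$\n=\{0,1,2,\ldots\}$.
\begin{enumerate}
\item \textbf{Two values}. Place all the points of $\n$ at distance $a$ from
each other, and give $k$ the geometric weight $(1-r)r^{k}$, where $0<r<1$. Two
independent samples coincide with probability
\begin{equation}
\sum_{k\geq0}(1-r)^{2}r^{2k}=\frac{1-r}{1+r},\label{eq:geometric}
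\end{equation}
which can be any number in $(0,1)$. Otherwise they are at distance $a$.

\item \label{ex:finite}\textbf{Finitely many values}. Suppose that $\theta$ has
support $0=a_{0}<a_{1}<\ldots<a_{n}$ and distribution function $F$. Take a
vector of $n$ independent geometric variables, tuned so that two samples agree
in coordinate $i$ with probability $F(a_{i-1})/F(a_{i})$. Declare two vectors
to be at distance $a_{i}$ if their last disagreement is in coordinate $i$. Then
$\p[d(X,Y)\leq a_{j}]=\prod_{i>j}F(a_{i-1})/F(a_{i})=F(a_{j})$. Apart from the
choice of weights, this is the tree construction of \cite{ABC}.

\item \textbf{Non-example}. If $\theta$ has an atom at every rational in
$[1,2]$, the same recipe suggests using all vectors indexed by these rationals.
This gives uncountably many points at mutual distance at least $1$, so the
space is not separable. We will see that almost all of the measure lives on a
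separable part of it.
\end{enumerate}

\subsection{Results}

Aldous, Blanc and Curien \cite{ABC} observed that $0$ belongs to the support of
every feasible distribution, and proved that this condition is sufficient when
the support is finite. Gross \cite{Gross} then established the two theorems
below, and the purpose of this note is to prove them more simply. Both proofs
are self-contained.

In the first theorem, \emph{discrete} means concentrated on a countable set.
The set may be dense or unbounded, and $0$ need not be an atom.

\begin{thm}[Gross]\label{thm:discrete}
If $\theta$ is a discrete distribution on $[0,\infty)$ and $0$ lies in its
support, then $\theta$ is feasible.
\end{thm}

From the proof in \cite{Gross} we keep the independent coordinates, the rule
that the last disagreement decides the distance, and the use of the
Borel--Cantelli lemma. There, the coordinates are indexed by integers. Since
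the atoms cannot always be listed in increasing order, they are split into
dyadic blocks, and a general proposition on combining metric spaces is applied
twice, within the blocks and then across them. We instead index the coordinates
by the atoms themselves, in the order of the real line. The blocks and the
combination step are then unnecessary, and the triangle inequality is
automatic. The product in Example \ref{ex:finite} no longer telescopes, but
integrating $1/u$ evaluates it.

\begin{thm}[Gross]\label{thm:density}
If $\theta$ is a distribution on $[0,1]$ whose density $g$ satisfies
$c\leq g\leq C$ on $[0,1]$ for some constants $c,C>0$, then $\theta$ is
feasible.
\end{thm}

Here we use the same construction as \cite{Gross}: a power law on $[0,1]$, with
the Euclidean distance composed with a subadditive function. The bulk of the
original proof is the verification of subadditivity, by a concavity argument
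and estimates on singular integrals. We replace all of this by a scaling
argument.

More recently, Th\"ale and Tuchel \cite{TT} proved that every atomless
distribution with $0$ in its support is feasible, settling a conjecture of
\cite{ABC}. Their result contains Theorem \ref{thm:density}, at the price of a
much longer iterative construction; it does not contain Theorem
\ref{thm:discrete}. For mixtures of the two types the support condition is not
sufficient \cite{ABC}, and as far as we know the following is still open.

\begin{problem}
Which distributions having both a discrete and an atomless part are feasible?
\end{problem}

\section{Proof of Theorem \ref{thm:discrete}}

Let $A$ be the countable set of positive atoms of $\theta$, and write
$F(t)=\theta([0,t])$ and $F(t-)=\theta([0,t))$. Since $0$ is in the support,
both are positive for all $t>0$.

\paragraph{The space}
Let $S$ be the set of vectors $x\in\n^{A}$ which, for each $t>0$, have only
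finitely many nonzero coordinates $x_{a}$ with $a>t$. Set $d(x,x)=0$, and for
$x\neq y$ set
\[
d(x,y)=\max\{a\in A\mid x_{a}\neq y_{a}\}.
\]
The maximum exists, as only finitely many disagreements lie above any given
one. For every $t\geq0$,
\begin{equation}
d(x,y)\leq t\quad\iff\quad x_{a}=y_{a}\text{ for all }a>t.\label{eq:ball}
\end{equation}
The relation on the right is transitive, so $d(x,z)\leq\max\{d(x,y),d(y,z)\}$,
and $d$ is an ultrametric. The finitely supported vectors form a countable set,
which is dense because erasing the coordinates $a\leq t$ moves a point by at
most $t$. Finally, by \eqref{eq:ball}, for each $t>0$ all sufficiently late
terms of a Cauchy sequence have the same coordinates above $t$. The
coordinatewise limit therefore exists, belongs to $S$, and is within distance
$t$ of those terms. Thus $(S,d)$ is separable and complete.

\paragraph{The measure}
Let $X=(X_{a})_{a\in A}$ have independent geometric coordinates,
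\[
\p[X_{a}=k]=(1-r_{a})r_{a}^{k}\quad(k\in\n),\qquad\text{where}\quad
r_{a}=\frac{F(a)-F(a-)}{F(a)+F(a-)}\in(0,1).
\]
For every $t>0$,
\[
\sum_{a>t}\p[X_{a}\neq0]=\sum_{a>t}r_{a}
\leq\sum_{a>t}\frac{\theta(\{a\})}{F(t)}<\infty,
\]
so by the Borel--Cantelli lemma with $t=1,\frac12,\frac13,\ldots$, we have
$X\in S$ almost surely. Let $\mu$ be the law of $X$ on $S$. It is a Borel
measure: closed balls are measurable by \eqref{eq:ball}, and by separability
every open set is a countable union of closed balls.

\paragraph{The distance}
Let $Y$ be an independent copy of $X$, and fix $t>0$. By \eqref{eq:ball} and
\eqref{eq:geometric},
\[
\p[d(X,Y)\leq t]=\prod_{a>t}\frac{1-r_{a}}{1+r_{a}}
=\prod_{a>t}\frac{F(a-)}{F(a)}
=\exp\left(-\sum_{a>t}\int_{F(a-)}^{F(a)}\frac{du}{u}\right).
\]
The intervals $(F(a-),F(a)]$ with $a>t$ are disjoint subsets of $(F(t),1]$.
Because $\theta$ is discrete, their lengths add up to $1-F(t)$, so they cover
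$(F(t),1]$ up to a null set. Hence
\[
\p[d(X,Y)\leq t]=\exp\left(-\int_{F(t)}^{1}\frac{du}{u}\right)=F(t).
\]
By right continuity this also holds at $t=0$, and so $d(X,Y)\sim\theta$. \qed

\begin{rem}
Two of the ingredients are familiar from other settings. The metric space
$(S,d)$ is a standard model of the ultrametric Urysohn space with distance set
$A\cup\{0\}$; see \cite{GS}. The identity $F(t)=\prod_{a>t}F(a-)/F(a)$ is the
time reversal of the formula expressing a discrete survival function through
its hazard rates; see \cite{GJ}.
\end{rem}

\begin{rem}
The spaces in \cite{Gross} need not be ultrametric, so the proof gives somewhat
more than Theorem \ref{thm:discrete}. As is well known, a separable ultrametric
space has only countably many distances, since each of them already occurs in
any dense subset. Thus \emph{a distribution is achieved by an ultrametric space
if and only if it is discrete and has $0$ in its support}. Moreover, every
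separable ultrametric space embeds isometrically in $\ell^{2}$ \cite{TV}, so
all these distributions are achieved by measures on Hilbert space.
\end{rem}

\section{Proof of Theorem \ref{thm:density}}

Put $\beta=c/C\in(0,1]$. We show that scaling the argument by $\lambda\in(0,1]$
multiplies the distribution function of $\theta$ by at most $\lambda^{\beta}$,
and multiplies that of a suitable Euclidean distance by at least
$\lambda^{\beta}$. This forces the map carrying the second distribution to the
first to be subadditive.

\paragraph{Two scaling inequalities}
The distribution function $G$ of $\theta$ is an increasing homeomorphism of
$[0,1]$. For $s\in[0,1]$ and $\lambda\in(0,1]$, the bounds $g\geq c$ and
$G(\lambda s)\leq C\lambda s$, followed by Bernoulli's inequality
$1+\beta u\geq(1+u)^{\beta}$, give
\begin{equation}
G(s)\geq G(\lambda s)+c(1-\lambda)s
\geq\left(1+\beta\,\frac{1-\lambda}{\lambda}\right)G(\lambda s)
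\geq\lambda^{-\beta}G(\lambda s).\label{eq:G}
\end{equation}
Next, let $\mu$ be the measure on $[0,1]$ with $\mu([0,s])=s^{\beta/2}$, let
$X,Y\sim\mu$ be independent, and set $H(t)=\p[\abs{X-Y}\leq t]$ for $t\geq0$.
As $\mu$ has no atoms, $H$ is continuous and $H(0)=0$. The event
$\{X\leq\lambda,\,Y\leq\lambda\}$ has probability $\lambda^{\beta}$, and
conditioning on it turns the law of $(X,Y)$ into that of
$(\lambda X,\lambda Y)$. Therefore
\begin{equation}
H(\lambda t)\geq\lambda^{\beta}\,\p[\abs{\lambda X-\lambda Y}\leq\lambda t]
=\lambda^{\beta}H(t).\label{eq:H}
\end{equation}

\paragraph{The metric}
The function $\varphi=G^{-1}\circ H$ is continuous and nondecreasing on
$[0,\infty)$, with $\varphi(0)=0$ and $\varphi(1)=1$. By \eqref{eq:H} and
\eqref{eq:G},
\[
G(\varphi(\lambda t))=H(\lambda t)\geq\lambda^{\beta}H(t)
=\lambda^{\beta}G(\varphi(t))\geq G(\lambda\varphi(t)),
\]
and so $\varphi(\lambda t)\geq\lambda\varphi(t)$ for all $t\geq0$ and
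$\lambda\in(0,1]$. In particular $\varphi(\lambda)\geq\lambda$, and for
$u,v>0$,
\[
\varphi(u)+\varphi(v)\geq\frac{u}{u+v}\,\varphi(u+v)
+\frac{v}{u+v}\,\varphi(u+v)=\varphi(u+v).
\]
It follows that $d(x,y)=\varphi(\abs{x-y})$ is a metric on $[0,1]$. It induces
the usual topology, because $d(x,y)\geq\abs{x-y}$ and $\varphi$ is continuous
at $0$. So $\mu$ is Borel, and the space is compact, hence complete and
separable. Finally, since $H$ is continuous, $H(\abs{X-Y})$ is uniform on
$[0,1]$, and therefore $d(X,Y)=G^{-1}(H(\abs{X-Y}))\sim\theta$. \qed

\begin{rem}
The same proof works whenever $G$ is an increasing homeomorphism of $[0,1]$
with $G(\lambda s)\leq\lambda^{\beta}G(s)$ for some $\beta>0$ and all
$\lambda,s\in(0,1]$. This allows densities which vanish or blow up at the
origin, such as $\gamma s^{\gamma-1}$ for any $\gamma>0$.
\end{rem}

\end{document}
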